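\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{\mathsf e}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\DeclareMathOperator{\sech}{sech}

\title[Translators with limit ends]{Self-translating surfaces in $\R^3$ with any number of limit ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A properly embedded minimal surface in $\R^3$ has at most two limit ends, and it cannot have exactly one if its genus is finite. We show that neither restriction holds for translating solitons of the mean curvature flow. Every connected orientable surface with a finite positive number of limit ends, all of whose other ends are annular, embeds properly in $\R^3$ as a translator of bounded curvature contained in a slab. We also find a translator of genus zero with infinitely many limit ends. The surfaces consist of infinite stacks of $\Delta$-wings, placed side by side and joined by small catenoidal necks.
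\end{abstract}

\maketitle

\section{Introduction}

A surface $M\subset\R^3$ is a \emph{translator} if $M+te_z$ is a mean curvature flow. This means that
\begin{equation}\label{tr}
H=\nu\cdot e_z=:\nu_z,
\end{equation}
where $\nu$ is a unit normal and $H$ is the sum of the principal curvatures. Ilmanen \cite{I} observed that translators are the minimal surfaces of the metric $e^z(dx^2+dy^2+dz^2)$. It is therefore natural to ask which topological restrictions on minimal surfaces of $\R^3$ remain valid for them.

The complete translating graphs are the grim reapers, tilted or not, the bowl, and the $\Delta$-wings \cite{HIMW,BLT,SX}. Embedded annuli were found by Clutterbuck, Schn\"urer and Schulze \cite{CSS} and by Hoffman, Mart\'in and White \cite{HMW}. D\'avila, del Pino and Nguyen \cite{DPN} and Smith \cite{S} constructed examples with three ends and finite positive genus. There are also periodic examples of infinite genus, due to Nguyen \cite{N} and to Hoffman, Mart\'in and White \cite{HMW0}. Gama, Mart\'in and M{\o}ller \cite{GMM} developed a structure theory for translators of finite genus and finite entropy in a slab.

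\subsection*{Limit ends of minimal surfaces}
A \emph{limit end} of a surface is a non-isolated point of its space of ends. Let $M\subset \R^3$ be a connected, properly embedded minimal surface. Collin, Kusner, Meeks and Rosenberg \cite{CKMR} proved that $M$ has at most two limit ends. Meeks, P\'erez and Ros \cite{MPR} proved that $M$ cannot have exactly one if its genus is finite. These theorems are steps in the classification of minimal planar domains, and they underlie Meeks's conjecture on the infinite topological types of such surfaces; see \cite{MP}.

We know of no earlier example of a connected, properly embedded translator with a limit end, and of no bound on the number of such ends. The existence of infinite towers of bowls is raised, for periodic surfaces, in \cite{Per}.

\subsection*{Main result}
We prove that there is no bound, even in genus zero.

\begin{theorem}\label{main}
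Let $\Sigma$ be a connected orientable surface without boundary that has exactly $m$ limit ends, $1\le m<\infty$, and whose other ends are annular. Let $w>\pi$. Then there is a properly embedded translator $M\subset\R^3$, diffeomorphic to $\Sigma$, which has bounded curvature and lies in a vertical slab of width $mw$.

There is also a connected, properly embedded translator of genus zero and bounded curvature with infinitely many limit ends.
\end{theorem}

The genus of $\Sigma$ is arbitrary, and each limit end may be planar or of infinite genus. Taking $m\geq3$ shows that the theorem of \cite{CKMR} fails for translators. Taking $m=1$ and finite genus shows that the theorem of \cite{MPR} fails. Our examples are not periodic. We do not obtain a classification of all topological types. In particular, we do not know whether a properly embedded translator can have uncountably many ends.

\subsection{Sketch of the proof of Theorem \ref{main}}
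The upward translates of a $\Delta$-wing are nested and leave every compact set. We join consecutive ones by small necks near their lowest points. This produces a \emph{stack}, which has one limit end. We then put $m$ stacks in adjacent slabs and join their outermost sheets by \emph{lateral} necks.

A small neck between two translators at distance $d$ feels a force proportional to $\nabla\log(e^{z/2}d)$. Inside a stack, this force is balanced by the interaction between nearby necks. Between two stacks it must vanish on its own. Lemma \ref{gap} shows that it does, at a point high up on the wings, provided that the $\Delta$-wing has width less than $\sqrt2\,\pi$ and the distance between the slabs is chosen suitably. This is what allows several stacks to be connected. All estimates are uniform in the necks, so the infinitely many equations can be solved together by the Schauder--Tychonoff theorem.

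The closest earlier examples are the annuloids of \cite{HMW}, which were obtained by other methods. Balancing conditions for necks between many sheets come from Traizet \cite{T1}, who also treated infinitely many necks \cite{T2}; see also Wiygul \cite{Wi}. The description of the sheets by Green functions follows Kapouleas \cite{K}. The matching of Cauchy data and the analysis on the catenoid follow Mazzeo, Pacard and Pollack \cite{MPP}. We take from \cite{DPN} the use of exponential weights and barriers for the Jacobi operator on the ends of a translator.

Section \ref{s2} places the sheets and the necks, and Section \ref{s3} introduces coordinates. We solve the equation on the necks in Section \ref{s4} and on the sheets in Section \ref{s5}. The pieces are joined in Section \ref{s6}.

\section{Construction of the initial configuration}\label{s2}

\subsection{The $\Delta$-wings}
Let $b>\pi/2$, $\cos\theta=\pi/(2b)$ and $\lambda=\tan\theta$. We use the following facts from \cite[Theorems 1.1 and 4.1, and Section 2]{HIMW}; see also \cite{BLT,SX}. There is a complete, strictly convex translator
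\[
W=\{z=u(x,y):|x|<b\},
\]
with $u$ even in $x$ and in $y$ and $u(0,0)=0$. As $y_0\to\pm\infty$,
\begin{equation}\label{tilt}
u(x,y+y_0)-u(0,y_0)\longrightarrow-\sec^2\theta\,\log\cos(x\cos\theta)\pm\lambda y
\end{equation}
smoothly on compact sets. The limits are the tilted grim reapers. The only complete translating graph in a slab of width $\pi$ is the untilted grim reaper.

We orient $W$ by its upward normal. Convexity and \eqref{tr} give $|A|\le\nu_z\le1$. Hence $W$ has bounded geometry and a tubular neighborhood of radius one. The function $z$ is proper on $W$, and $|u_y|\le\lambda$.

The curvatures $k_1=u_{xx}(0)$ and $k_2=u_{yy}(0)$ are positive, with sum $1$. As $b\downarrow\pi/2$, the surface $W$ converges to the grim reaper, by compactness and the last fact quoted above. We can therefore fix $b$ so that
\[
2b<w,\qquad \theta<\pi/4,\qquad k_1>1/2>k_2 .
\]
Put $\kappa_1=k_1(2k_1-1)/2>0$ and $\kappa_2=k_2(1-2k_2)/2>0$. Near the origin,
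\begin{equation}\label{tip}
\log(e^{z/2}\nu_z)=\tfrac12(-\kappa_1x^2+\kappa_2y^2)+O(x^4+y^4).
\end{equation}

\subsection{The gap between adjacent wings}
Write the half $W\cap\{x>0\}$ as $x=b-v(y,z)$, where $z>u(0,y)$. If a second copy of $W$ is placed in the slab at distance $\ell$ to the right, the horizontal distance between the two surfaces is $\ell+2v$.

\begin{lemma}\label{gap}
There are $\delta_0,c_0>0$ and sequences $\ell_k\to0$, $z_k\to\infty$ with the following properties.
\begin{enumerate}
\item $\log(1/\ell_k)\le z_k\le2\log(1/\ell_k)$.
\item On bounded neighborhoods of $(0,z_k)$, the function $v$ and each of its derivatives are $O(\ell_k)$.
\item On each side of the square $\mathcal Q_k=\{|y|\le\delta_0,\ |z-z_k|\le\delta_0\}$, the outward normal derivative of $\log\big(e^{z/2}(\ell_k+2v)\big)$ is at least $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $v$ is convex and even in $y$, with $0<v<b$, $v_z=-1/u_x$ and $v_y=u_y/u_x$. In $\Omega_R=\{z\ge u(0,y)+R\}$, convexity gives $|v_z|\le b/R$, and so $|\nabla v|\le C/R$. Equation \eqref{tr} reads
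\[
\mathcal Pv:=a^{ij}v_{ij}+v_z=0,\qquad a^{ij}=\delta_{ij}-\frac{v_iv_j}{1+|\nabla v|^2}=\delta_{ij}+O(R^{-2}).
\]
We regard $\mathcal P$ as a linear operator. Fix $1/2<a_1<\cos^2\theta<a_2<1$. We claim that, for large $z$,
\begin{equation}\label{rate}
ce^{-a_2z}\le v(0,z)\le Ce^{-a_1z}.
\end{equation}

For $R$ large, $E=e^{-a_1(z-\lambda y)}+e^{-a_1(z+\lambda y)}$ satisfies $\mathcal PE\le-cE$ in the wedge $\{z\ge\lambda|y|+R\}\subset\Omega_R$. The function $v-2be^{a_1R}E$ is at most $-b$ on the boundary of the wedge. Also $v(y,z)\le v(0,z-\lambda|y|)$, which tends to zero as $z-\lambda|y|\to\infty$. If $v-2be^{a_1R}E$ had a positive supremum, then $z-\lambda|y|$ would stay in a compact subset of $(R,\infty)$ along a maximizing sequence. A limit of translates would give a strict subsolution with an interior maximum, which is impossible. This proves the upper bound.

Next choose $0<\lambda'<\lambda$ with $a_2(1+\lambda'^2)>1$. For $R$ large, $e^{-a_2(z-\lambda'y)}$ is a subsolution in $\Omega_R$. It tends to zero at infinity in $\Omega_R$, because $u(0,y)/|y|\to\lambda$. By \eqref{tilt}, $v$ has a positive lower bound on $\partial\Omega_R$. The maximum principle gives the lower bound in \eqref{rate}.

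Let $f(z)=-\log v(0,z)$, and let $I\subset(1/2,1)$ be a closed interval whose interior contains $[a_1,a_2]$. There are $z_k\to\infty$ with
\[
f'(z_k)\to\mu\in I,\qquad \liminf f''(z_k)\ge0 .
\]
Otherwise $f''\le-c<0$ at all large $z$ where $f'\in I$. Then $f'$ would eventually stay above $I$ or below $I$, contrary to \eqref{rate}.

By Harnack's inequality, a subsequence of $v(y,z_k+z)/v(0,z_k)$ converges smoothly to a positive solution $V$ of $\Delta V+V_z=0$ on $\R^2$. It is even in $y$. At the origin $V=1$, $V_z=-\mu$ and $V_{zz}\le\mu^2$. Set $\ell_k=2(2\mu-1)v(0,z_k)$. Then (1) and (2) hold for large $k$. Up to a constant factor and a translation, $e^{z/2}(\ell_k+2v)$ converges to
\[
U=e^{z/2}(V+2\mu-1).
\]
At the origin $\nabla U=0$, $U_{yz}=0$ and $U_{yy}=\mu-V_{zz}\ge\mu(1-\mu)>0$. The function $e^{z/2}V$ is a positive entire solution of $\Delta h=h/4$. It is therefore a superposition of exponentials with a positive measure \cite{CL}, and in particular it is convex. Hence $U_{zz}(0)\ge(2\mu-1)/4>0$. This gives (3) for small $\delta_0$.
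\end{proof}

From now on $k$ is large, and we write
\[
\ell=\ell_k=\ve^{1.01},\qquad \Lambda=\log(1/\ve),\qquad \rho=\ve^{0.6}.
\]
The first identity defines $\ve$. Note that $\Lambda\le z_k\le3\Lambda$.

\subsection{Sheets and necks}
The stacks are indexed by $j\in\{1,\dots,m\}$, or by all $j\ge1$ if $m=\infty$. For each $j$ choose a set $D_j\subset\{3,6,9,\dots\}$. We call the level $i\ge1$ of stack $j$ \emph{double} if $i\in D_j$, and \emph{single} otherwise. Every single level is adjacent to at least one single level and at most one double level.

Let $K$ be a large constant, fixed in Lemma \ref{signs}. Put $h_i=K\ve$ on double levels and $h_i=\ve$ on single levels; we omit the index $j$. The \emph{sheets} are
\[
W_{j,i}=W+j(2b+\ell)e_x+(h_1+\dots+h_i)e_z,\qquad i\ge0.
\]
We identify each sheet with $W$ by translation. In weights and positions, $x,y,z$ are measured from the lowest point of the sheet.

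A \emph{neck} $N$ joins two sheets $S^-$ and $S^+$, and has a foot $p\in S^-$. There are two kinds.
\begin{itemize}
\item \emph{Inner necks} join $S^-=W_{j,i-1}$ to $S^+=W_{j,i}$. There is one on each single level and there are two on each double level. The foot has horizontal position $\xi_N/\sqrt{2\Lambda}$, where $\xi_N\in\R^2$. We put $d=h_i\nu_z$ on $S^-$.
\item One \emph{lateral neck} joins $S^-=W_{j,0}$ to $S^+=W_{j+1,0}$, for each pair of consecutive stacks. Its foot lies on the right half of $S^-$, with $(y,z)\in\mathcal Q_k$. We put $d=\ell+2v$.
\end{itemize}
In both cases let
\[
d_N=d(p),\qquad \sigma_N=\nabla\log(e^{z/2}d)(p).
\]
Each sheet carries at most three necks.

The force on an inner neck will turn out to be
\begin{equation}\label{force}
F_N=(-\kappa_1\xi_{N,1},\ \kappa_2\xi_{N,2})+\sum_{N'\ne N}c_{NN'}\frac{h_{N'}}{h_N}\,\frac{\xi_N-\xi_{N'}}{|\xi_N-\xi_{N'}|^2}.
\end{equation}
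Here $h_N$ is the gap of the level of $N$, and the sum is over the inner necks of the same stack. The coefficient $c_{NN'}$ is $2$ on the same level, $-1$ on adjacent levels, and $0$ otherwise.

We confine each $\xi_N$ to a rectangle. Let
\[
\xi_*=\kappa_1^{-1/2},\qquad \beta_0=c_1K^{-1/2},\qquad \beta_1=C_1K^{1/2},\qquad \delta_1=K^{-3/4}.
\]
On a double level we use the two squares $(\pm\xi_*,0)+[-\delta_1,\delta_1]^2$. On a single level $i$ we use
\[
(-1)^i\big([-\beta_0,\beta_0]\times[\beta_-,\beta_1]\big),
\]
where $\beta_-=2\xi_*$ if the level is adjacent to a double level, and $\beta_-=\beta_0$ otherwise.

\begin{lemma}\label{signs}
One can fix $C_1$, $c_1$, $K$ and $c>0$ so that the following holds whenever all the $\xi_{N}$ lie in their rectangles. If $\xi_N$ lies on a side of its rectangle, the outward normal component of $(-F_{N,1},F_{N,2})$ is at least $c$.
\end{lemma}

\begin{proof}
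Let $N$ be on a single level. By the symmetry $\xi\mapsto-\xi$ we may write $\xi_N=(s,\beta)$ with $\beta>0$. Its single neighbors are at points $(s',-\beta')$ with $|s'|\le\beta_0\le\beta'\le\beta_1$.

If $\beta=\beta_1$, then $F_{N,2}\ge\kappa_2\beta_1-(2K+2)/(\beta_1-\delta_1)$. This is positive for $C_1$ large.

If $\beta=\beta_-$, all terms of the sum in $F_{N,2}$ are negative. When $\beta_-=\beta_0$, a single neighbor contributes at most $-1/(4\beta_1)$, which outweighs $\kappa_2\beta_0$ for $c_1$ small. When $\beta_-=2\xi_*$, the double level contributes at most $-cK$.

If $s=\beta_0$, the first term of $F_{N,1}$ is $-\kappa_1\beta_0$, and the single neighbors contribute nonpositive terms. An adjacent double level contributes
\[
-K\left[\frac{2s(s^2+\beta^2-\xi_*^2)}{((s-\xi_*)^2+\beta^2)((s+\xi_*)^2+\beta^2)}+O\Big(\frac{\delta_1}{\beta^2}\Big)\right].
\]
This is negative for $K$ large, since $\beta\ge2\xi_*$ and $\delta_1/\beta_0\to0$. The side $s=-\beta_0$ is symmetric.

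Now let $N,N'$ form a double level, and let $(s,t)$, $(s',t')$ be their displacements from the centers of their squares. The adjacent levels contribute $O(1/K)$. Thus
\[
F_N=\Big(-\kappa_1s-\frac{\kappa_1}2(s-s'),\ \kappa_2t+\frac{\kappa_1}2(t-t')\Big)+O(\delta_1^2+1/K).
\]
This has the required signs for $K$ large.
\end{proof}

\subsection{Summary of notation}
The numbers $b$ and $K$ are now fixed. Constants $C$, and the symbols $O(\cdot)$ and $o(\cdot)$ as $\ve\to0$, are uniform in the sheets, the necks and the parameters below. Note that distinct necks on one sheet are at distance at least $c\Lambda^{-1/2}$.

Fix $\alpha\in(0,1)$. Each neck carries the following parameters.
\begin{itemize}
\item The position of its foot, in the rectangle or square given above.
\item A size $\tau=\hat\tau d_N/(2\Lambda)$, with $\hat\tau\in[1/2,2]$.
\item A height $t_0\in\R$ and a tilt $\omega\in\R^2$, with $|t_0|,|\omega|\le\rho$.
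\item Numbers $\eta^\pm$ and functions $f^\pm,\tilde f^\pm\in C^{2,\alpha}(S^1)$, all of norm at most $\ve^{1.7}$. The functions $f^\pm$ have mean zero, and the $\tilde f^\pm$ contain only Fourier modes of order at least two.
\end{itemize}
We write $P_e[f]$ and $P_i[f]$ for the bounded harmonic functions on $\{|X|\ge\rho\}$ and $\{|X|\le\rho\}$ with boundary value $f$. We shall often use that $\rho^2=o(\tau)$ and $\tau=O(\ve/\Lambda)$.

\section{Geometric computations}\label{s3}

\subsection{Coordinates near a neck}
Let $N$ be a neck with foot $p$. Translators are minimal for the metric $g_p=e^{z-z(p)}(dx^2+dy^2+dz^2)$. Take normal coordinates $Y=(X,t)\in\R^2\times\R$ for $g_p$ at $p$, with $\partial_t$ normal to $S^-$ and pointing toward $S^+$. The $X$-axes are obtained by projecting and orthonormalizing $(e_x,e_y)$ for an inner neck, and $(e_y,e_z)$ for a lateral neck. Put $r=|X|$. In these coordinates
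\begin{equation}\label{normal}
g_p=\delta+O(|Y|^2),\qquad \partial g_p=O(|Y|).
\end{equation}

For $r$ below a fixed radius, $S^\pm$ is a graph $t=q^\pm(X)$. Let $p^\pm\in S^\pm$ be the point with $X=0$. On $S^\pm$ write
\[
\frac1{\partial_t\cdot\nu}=\varsigma\,\se,\qquad \varsigma\in\{1,-1\},\quad\se>0,
\]
using the Euclidean inner product. The sign $\varsigma$ is $1$, except on the sheet $S^-$ of a lateral neck. The $g_p$-unit normal is $e^{-(z-z(p))/2}\nu$. Hence \eqref{normal} gives
\begin{equation}\label{efac}
\se=e^{(z-z(p^\pm))/2}\big(1+O(r^2+\ve)\big).
\end{equation}

\begin{lemma}\label{chart}
There is a harmonic quadratic form $q=q_N$, with bounded coefficients, such that
\[
q^-=q+O(r^3),\qquad q^+-q^-=d_N(1+\sigma_N\cdot X)+O(\ve r^2+\ve^2),
\]
with the corresponding bounds on derivatives.
\end{lemma}

\begin{proof}
The first formula holds because $S^-$ is minimal and tangent to $\{t=0\}$ at $p$. The sheet $S^+$ is obtained from $S^-$ by the displacement $Z=h_ie_z$ or $Z=(\ell+2v)e_x$. This is $O(\ve)$ with all derivatives. Therefore $q^+-q^-=\varsigma\se\,Z\cdot\nu+O(\ve^2)$. Now use \eqref{efac} and $\varsigma Z\cdot\nu=d+O(\ve^2)$.
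\end{proof}

\subsection{Perturbation of a sheet}
Let $S$ be a sheet. We call the points $p^\pm$ that lie on $S$ its \emph{marked points}. Let $S_\rho$ be $S$ with the discs $\{r<\rho\}$ around them removed. Fix a cut-off function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

For $P\in S$ and small $\phi\in\R$ we define a point $\Psi(P,\phi)$. Where $r\le1/\Lambda$, it is the point with coordinates $(X,\ q^\pm(X)+\varsigma\se\phi)$. Outside the discs $\{r\le2/\Lambda\}$, it is $P+\phi\nu$. In between we take the convex combination in $\R^3$ with weight $\chi(\Lambda r)$.

We have $\partial_\phi\Psi\cdot\nu=1$ at $\phi=0$, and $S$ solves \eqref{tr}. So for the surface $\{\Psi(P,\phi(P))\}$,
\[
H-\nu_z=L\phi+Q(\phi),\qquad L=\Delta+\nabla z\cdot\nabla+|A|^2,
\]
where $Q$ vanishes to second order.

Let $\hat r=\max(\rho,\min(1,\text{distance to the marked points}))$. Write $\|\cdot\|_{k,\alpha;P}$ for the $C^{k,\alpha}$ norm on the ball of radius $\hat r(P)/2$ about $P$, rescaled to unit size. With $\gamma_0=10^{-4}$, put
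\[
\|\phi\|_*=\sup_Pe^{\gamma_0z}\|\phi\|_{2,\alpha;P},\qquad
\|f\|_{**}=\sup_Pe^{\gamma_0z}\hat r^2\|f\|_{0,\alpha;P}.
\]
We use these norms both on $S$ and on $S_\rho$.

\begin{lemma}\label{quad}
If $\|\phi_1\|_*,\|\phi_2\|_*\le C\ve$, then on $S_\rho$
\[
\|Q(\phi_1)-Q(\phi_2)\|_{**}\le\Lambda^C\ve^{0.8}\|\phi_1-\phi_2\|_* .
\]
\end{lemma}

\begin{proof}
Where $\rho\le r\le1/\Lambda$, the quantity $H-\nu_z$ is a smooth multiple of the $g_p$-mean curvature of the graph of $q^\pm+\varsigma\se\phi$. In Euclidean space, the coefficients of the minimal surface operator are even functions of the gradient. Using this, \eqref{normal} and $|\nabla q^\pm|\le Cr$, we find that $Q$ is a sum of terms of the types
\[
\phi\,\nabla^2\phi,\quad O(r)\nabla\phi\,\nabla^2\phi,\quad(\nabla\phi)^2\nabla^2\phi,\quad(\phi,\nabla\phi)^2,
\]
with bounded smooth coefficients. Their Lipschitz constants between our norms are at most $C(\ve+\ve^2/\rho^2)\le C\ve^{0.8}$. Elsewhere $Q$ is at least quadratic, and both the derivatives of $\Psi$ and $1/\hat r$ are bounded by powers of $\Lambda$. This gives a Lipschitz constant $\Lambda^C\ve$.
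\end{proof}

\section{The Jacobi equation on the catenoid}\label{s4}

In the coordinates of a neck, consider the catenoid
\[
Y_0(s,\vartheta)=(\tau\cosh s\,e^{i\vartheta},\ t_0+\tau s),\qquad|s|\le T,\quad\tau\cosh T=\rho .
\]
On it $r=\tau\cosh s$, and $T\le\Lambda$. Its Euclidean Jacobi operator is $r^{-2}J$, where
\[
J=\partial_s^2+\partial_\vartheta^2+2\sech^2s .
\]
Let $|\varphi|_k$ be the supremum over $s$ of $r^{-1}$ times the $C^{k,\alpha}$ norm of $\varphi$ on the band of width two about $s$.

\begin{lemma}\label{cat}
The operator $J$ has a right inverse with $|J^{-1}f|_2\le C\Lambda|f|_0$. If $f$ contains only modes of order at least two, then also $\|J^{-1}f\|_{C^{2,\alpha}}\le C\|f\|_{C^{\alpha}}$.
\end{lemma}

\begin{proof}
In modes $0$ and $1$ we solve the ordinary differential equation with zero Cauchy data at $s=0$. The homogeneous solutions are $\tanh s$ and $s\tanh s-1$ in mode $0$, and $\sech s$ and $\sinh s+s\sech s$ in mode $1$. By variation of parameters, a source bounded by $\cosh s$ gives a solution bounded by $C(1+|s|)\cosh s$.

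On the higher modes $-J$ is coercive, and we solve the Dirichlet problem. The $L^2(S^1)$ norm $n(s)$ of the solution satisfies $n''\ge2n-\|f(s,\cdot)\|_{L^2}$ where it is positive. We compare with the barriers $\cosh s$ and $1$, and then apply Schauder estimates.
\end{proof}

By the \emph{Cauchy data} of a function $t(X)$ we mean the pair $(t,r\partial_rt)$ on $\{r=\rho\}$, as an element of $C^{2,\alpha}(S^1)\times C^{1,\alpha}(S^1)$.

\begin{prop}\label{neck}
For every choice of parameters there is an embedded translating annulus in $\{r\le\rho\}$, within distance $C\rho^2$ of the catenoid $Y_0$. Near its two boundary curves it is a graph. The Cauchy data of these graphs differ by $O(\ve^{1.79})$ from those of
\begin{equation}\label{in}
q+t_0+\omega\cdot X\pm\tau\log(2r/\tau)+P_i[\tilde f^\pm].
\end{equation}
\end{prop}

\begin{proof}
Let $n_0=(-\sech s\,e^{i\vartheta},\tanh s)$ be the unit normal of $Y_0$. Let $n_1$ equal $n_0$ for $|s|\le1$, equal $\partial_t/\tanh s$ for $|s|\ge2$, and be a convex combination of the two in between. Then $n_1\cdot n_0=1$. Write $r^2$ times the $g_p$-mean curvature of $Y_0+\varphi n_1$ as $J\varphi+E(\varphi)$. If $|\varphi|_2,|\varphi'|_2\le C\rho$, then
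\begin{equation}\label{E}
|E(\varphi)|_0\le C\rho^2,\qquad|E(\varphi)-E(\varphi')|_0\le C\rho|\varphi-\varphi'|_2 .
\end{equation}
Indeed, on the surface $|Y|\le C\rho$ and the curvature is at most $C/r$. By \eqref{normal}, the metric contributes $O(r\rho^2+r^2\rho)$ to $E$. The Euclidean nonlinear terms are $O(r|\varphi|_2^2)$. The difference is estimated in the same way.

The rotation field $\varphi_\omega=\tau(\sinh s+s\sech s)\,\omega\cdot e^{i\vartheta}$ solves $J\varphi_\omega=0$. Let $\varphi^\pm$ be the harmonic function of $(s,\vartheta)$ that equals $\pm(q(\rho e^{i\vartheta})+\tilde f^\pm)$ at $s=\pm T$ and decays as $s\to\mp\infty$. It contains only modes of order at least two, so $\varphi^\pm=O(\rho^2e^{2(\pm s-T)})$ and $J\varphi^\pm=O(\tau^2)$. By Lemma \ref{cat},
\[
\varphi_0=\varphi_\omega+\varphi^++\varphi^--J^{-1}J(\varphi^++\varphi^-)
\]
solves $J\varphi_0=0$. Its last term is $O(\tau^2)$, and $|\varphi_0|_2\le C\rho$.

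By \eqref{E}, the map $\varphi_1\mapsto-J^{-1}E(\varphi_0+\varphi_1)$ is a contraction of a ball $|\varphi_1|_2\le C\Lambda\rho^2$. We take $\varphi=\varphi_0+\varphi_1$, where $\varphi_1$ is the fixed point. The surface is embedded, since $|\varphi|_2=O(\rho)$ and $\varphi=O(\rho^2)=o(\tau)$.

For $|s|\ge2$ the surface is the graph of $t_0+\tau s+\varphi/\tanh s$. Near $s=\pm T$ we have $\tau s=\pm\tau\log(2r/\tau)+O(\tau^3/\rho^2)$ and $\tanh s=\pm1+O(\tau^2/\rho^2)$. So the Cauchy data differ from those of \eqref{in} by $O(\Lambda\rho^3+\tau^3/\rho^2+\Lambda\tau^2)$, which is $O(\ve^{1.79})$.
\end{proof}

\section{Linear theory on the sheets}\label{s5}

\subsection{The Jacobi operator of the $\Delta$-wing}
On $W$ we have $L\nu_z=0$ and $\Delta z+|\nabla z|^2=1$. Consequently
\begin{equation}\label{bar}
Le^{-\gamma z}\le\big(\nu_z^2-\gamma(1-\gamma)\big)e^{-\gamma z}.
\end{equation}
For $0<\gamma\le1/2$ let $\Omega_\gamma=\{\nu_z^2<\gamma/8\}$. Both $e^{-\gamma z}$ and $e^{-\gamma z/2}$ are strict supersolutions on $\Omega_\gamma$.

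\begin{prop}\label{iso}
For $0<\gamma\le1/2$, the operator $L:e^{-\gamma z}C^{2,\alpha}(W)\to e^{-\gamma z}C^{\alpha}(W)$ is an isomorphism.
\end{prop}

\begin{proof}
\emph{Step 1: uniqueness on $W$.} Let $L\phi=0$ and $|\phi|\le Ce^{-\gamma z}$. Let $c\ge0$ be the least number such that $\phi\le c\nu_z$ outside $\Omega_\gamma$. Inside $\Omega_\gamma$, the quotient $(\phi-c\nu_z)/e^{-\gamma z/2}$ has no positive local maximum, and its upper limit at infinity is nonpositive. Hence $\phi\le c\nu_z$ on all of $W$. If $c>0$, equality holds somewhere, because $\phi\to0$ at infinity. Then $\phi\equiv c\nu_z$. This is impossible, since $\nu_z\to\cos\theta$ along $\{x=0\}$. So $\phi\le0$, and in the same way $\phi\ge0$.

\emph{Step 2: uniqueness on a tilted grim reaper.} Let $\mathcal G$ be one of the limits in \eqref{tilt}. Write $z=s\sin\theta+\zeta\cos\theta$, where $s$ is the linear coordinate along the rulings and $\zeta$ is constant on each ruling. Then $L=\partial_s^2+\sin\theta\,\partial_s+L'$, where $L'$ acts on the cross-section. We have $L'\nu_z=0$. As in \eqref{bar}, $e^{-\gamma\zeta\cos\theta/2}$ is a supersolution for $L'$ where $\nu_z^2<\gamma/8$; here we use $\cos^2\theta>1/2$.

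Choose $0<\mu_1<\gamma\sin\theta<\mu_2<\sin\theta$, and put $E=e^{-\mu_1s}+e^{-\mu_2s}$. Then $E''+\sin\theta\,E'<0$, and $e^{-\gamma s\sin\theta}/E\to0$ as $|s|\to\infty$. We repeat Step 1 with $\nu_zE$ in place of $\nu_z$, and with $e^{-\gamma\zeta\cos\theta/2}E$ in place of $e^{-\gamma z/2}$. Since $\nu_zE$ is a strict supersolution, it cannot touch a solution from above. So every solution on $\mathcal G$ with $|\phi|\le Ce^{-\gamma z}$ vanishes. The same argument applies on $\mathcal G\cap\{z\le z_0\}$ with zero boundary values.

\emph{Step 3: existence.} Because $\nu_z>0$, the Dirichlet problem $L\phi=f$ is solvable on $W\cap\{z\le R\}$. We claim that $\sup e^{\gamma z}|\phi|\le C\sup e^{\gamma z}|f|$ for all large $R$.

If not, there are $R_n\to\infty$ and solutions with $\max e^{\gamma z}|\phi_n|=1$ and $\sup e^{\gamma z}|f_n|\to0$. By \eqref{bar}, the maximum points $P_n$ lie outside $\Omega_\gamma$ for large $n$. If they stay bounded, a limit contradicts Step 1. If they diverge, then by convexity and \eqref{tilt} a subsequence of $W-P_n$ converges to a tilted grim reaper. The boundaries are uniformly smooth, as $|\nabla z|$ is bounded below away from the origin. A subsequence of $e^{\gamma z(P_n)}\phi_n$ then converges to a nonzero solution, contradicting Step 2.

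Letting $R\to\infty$ and applying Schauder estimates finishes the proof.
\end{proof}

\begin{lemma}\label{green}
For each $p\in W$ there is a solution $G_p$ of $LG_p=2\pi\delta_p$ with the following properties, uniformly in $p$. In a ball of fixed radius about $p$,
\[
G_p=e^{-(z-z(p))/2}\,U_p\log\varrho_p+G_p^{\rm reg}.
\]
Here $\varrho_p$ is the distance to $p$ in $(W,g_p)$, the function $U_p=1+O(\varrho_p^2)$ is smooth, and $G^{\rm reg}_p$ is bounded in $C^4$. Outside the ball of half that radius, $G_p=O(e^{-\gamma(z-z(p))})$ in $C^4$, for $\gamma=\gamma_0$ and for $\gamma=1/2$.
\end{lemma}

\begin{proof}
We have $L(e^{-(z-z(p))/2}\psi)=e^{(z-z(p))/2}(\Delta_{g_p}+V)\psi$ for a smooth potential $V$. Take a Hadamard parametrix $U_p\log\varrho_p$ of high order for $\Delta_{g_p}+V$, and cut it off. Remove the compactly supported error with Proposition \ref{iso}. By uniqueness, the two values of $\gamma$ give the same function.
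\end{proof}

\begin{lemma}\label{inv}
On every sheet, $\|L^{-1}f\|_*\le C\Lambda^2\|f\|_{**}$.
\end{lemma}

\begin{proof}
Split $f$ into a part supported within unit distance of the marked points and a part supported away from them. Proposition \ref{iso} applies to the second part. For the first we use the potential $\frac1{2\pi}\int G_Pf(P)\,dP$. The integral of $(1+|\log\operatorname{dist}|)\,\hat r^{-2}$ over a unit ball is at most $C\Lambda^2$, so Lemma \ref{green} gives the weighted bound on the supremum. Rescaled Schauder estimates give the rest.
\end{proof}

\subsection{The perturbed sheets}
On $S_\rho$ define
\begin{equation}\label{phi0}
\phi_0=\sum\varsigma\Big(\pm(\tau+\eta^\pm)\,G_{p^\pm}+\chi(\Lambda r)\,\se^{-1}P_e[f^\pm]\Big).
\end{equation}
The sum is over the marked points of $S$. Each term uses the parameters and the coordinates of its own neck.

\begin{prop}\label{sheet}
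For every choice of parameters and every sheet there is $\psi$, with $\|\psi\|_*\le\ve^{1.79}$, such that $\Sigma_S=\{\Psi(P,(\phi_0+\psi)(P)):P\in S_\rho\}$ is a translator. At a marked point $p^\pm$, its Cauchy data differ by $O(\ve^{1.79})$ from those of
\begin{equation}\label{out}
q+\sa^\pm+\sbb^\pm\cdot X\pm(\tau+\eta^\pm)\log r+P_e[f^\pm].
\end{equation}
Here $\sa^-=o(d_N)$, $\sa^+=d_N+o(d_N)$ and $|\sbb^\pm|\le C\ve$. For a lateral neck,
\begin{equation}\label{blat}
\sbb^+-\sbb^-=d_N(\sigma_N+o(1)).
\end{equation}
For an inner neck,
\begin{equation}\label{binn}
\sbb^+-\sbb^-=d_N\sigma_N+\sqrt{2\Lambda}\sum_{N'\neq N}c_{NN'}\tau_{N'}\frac{\xi_N-\xi_{N'}}{|\xi_N-\xi_{N'}|^2}+o(\ve\Lambda^{-1/2}).
\end{equation}
\end{prop}

\begin{proof}
Since $\ell e^{\gamma_0z_k}\le\ve^{1.009}$, Lemma \ref{green} gives $\|\phi_0\|_*\le C\ve$. Only the harmonic terms contribute to $L\phi_0$. They are $O(\ve^{1.7}\rho/r)$, and $L$ differs from $\Delta_X$ by terms $O(r+\ve)\nabla^2+O(1)\nabla+O(1)$. Hence $\|L\phi_0\|_{**}\le\ve^2$.

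Let $\mathcal E$ extend functions from $S_\rho$ to $S$ by making them constant along rays in each disc and cutting off between the radii $\rho/2$ and $\rho$. By Lemmas \ref{quad} and \ref{inv}, the map
\[
\psi\mapsto-L^{-1}\mathcal E\big(L\phi_0+Q(\phi_0+\psi)\big)
\]
is a contraction of the ball $\|\psi\|_*\le\ve$, and its values have norm at most $\Lambda^C\ve^{1.8}$. Its fixed point is the required function.

Near $p^\pm$, the surface $\Sigma_S$ is the graph of $q^\pm+\varsigma\se(\phi_0+\psi)$. By \eqref{normal} and \eqref{efac}, for $r$ comparable to $\rho$,
\[
\se\,e^{-(z-z(p^\pm))/2}U_{p^\pm}\log\varrho_{p^\pm}=\log r+O(\Lambda(\rho^2+\ve)).
\]
Apart from this singular term, $P_e[f^\pm]$ and $\psi$, the height is a smooth function. It is made of $q^\pm$, $G^{\rm reg}_{p^\pm}$ and the Green functions of the other marked points. Let $\sa^\pm$ and $\sbb^\pm$ be its value and gradient at $X=0$. By Lemma \ref{chart}, this function equals $q+\sa^\pm+\sbb^\pm\cdot X+O(\rho^3+\Lambda^C\ve\rho^2)$ for $r\le2\rho$. This proves \eqref{out}.

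It remains to estimate the coefficients. The contribution of $q^\pm$ is given by Lemma \ref{chart}, and that of $G^{\rm reg}_{p^\pm}$ is $O(\tau)$.

At a lateral neck, another lateral neck on the same sheet has the same height up to $O(1)$, so it contributes $O(\ell/\Lambda)$. An inner neck contributes $O(\ve e^{-z_k/2})=O(\ve^{1.5})$. Since $d_N$ is comparable to $\ve^{1.01}$, we obtain \eqref{blat} and the bounds on $\sa^\pm$.

At an inner neck, a lateral neck contributes $O(\ve^{1.009})$. Another inner neck $N'$ on the same sheet lies at distance comparable to $\Lambda^{-1/2}$. It contributes $O(\ve\Lambda^{-1}\log\Lambda)$ to the value. To the gradient it contributes
\[
\pm\tau_{N'}\sqrt{2\Lambda}\,\frac{\xi_N-\xi_{N'}}{|\xi_N-\xi_{N'}|^2}+O(\ve\Lambda^{-1}\log\Lambda),
\]
where the sign is $+$ if that sheet is the upper sheet of $N'$, and $-$ otherwise. In $\sbb^+-\sbb^-$, a neck on the same level thus appears with coefficient $2$, and one on an adjacent level with coefficient $-1$. This is \eqref{binn}.
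\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

\subsection{Matching the Cauchy data}
Let $a,\eta\in\R$ and $B\in\R^2$, and let $f,\tilde f$ range over the spaces of $f^\pm,\tilde f^\pm$. The map that sends $(a,B,\eta,f,\tilde f)$ to the Cauchy data of
\[
a+B\cdot X/\rho+\eta\log(r/\rho)+P_i[\tilde f]-P_e[f]
\]
is an isomorphism onto $C^{2,\alpha}(S^1)\times C^{1,\alpha}(S^1)$, and it does not depend on $\rho$. Compare \eqref{in} with \eqref{out}. The neck $N$ has the same Cauchy data as its two sheets if and only if its parameters satisfy a system
\begin{align}
(\eta^\pm,f^\pm,\tilde f^\pm)&=O(\ve^{1.79}),\label{m1}\\
t_0&=\tfrac12(\sa^++\sa^-)+O(\ve^{1.78}),\label{m2}\\
\omega&=\tfrac12(\sbb^++\sbb^-)+O(\ve^{1.19}),\label{m3}\\
2\tau\log(2/\tau)&=\sa^+-\sa^-+O(\ve^{1.78}),\label{m4}\\
\mathcal F_N:=\sbb^+-\sbb^-+O(\ve^{1.19})&=0.\label{m5}
\end{align}
Each term $O(\cdot)$ stands for a definite function of the parameters of finitely many necks.

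Give the balls containing $f^\pm$ and $\tilde f^\pm$ the $C^2$ topology. Then the parameter set of each neck is compact and convex, and so is the product $\mathcal K$ over all necks. The right-hand sides above and the $\mathcal F_N$ are continuous on $\mathcal K$. Indeed, along a convergent sequence of parameters, the fixed points in Propositions \ref{neck} and \ref{sheet} are bounded in $C^{2,\alpha}$. They subconverge locally in $C^2$ to fixed points of the limiting problems, and those are unique.

We define a continuous map $\mathcal K\to\mathcal K$. The new values of $\eta^\pm,f^\pm,\tilde f^\pm,t_0,\omega$ are the right-hand sides of \eqref{m1}--\eqref{m3}. The new value of $\hat\tau$ is found by solving \eqref{m4} for its small root. The right-hand side of \eqref{m4} is $d_N(1+o(1))$, so this root is
\begin{equation}\label{size}
\tau=\frac{d_N\,(1+o(1))}{2\log(1/d_N)} .
\end{equation}
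All these values lie in the allowed ranges. Finally, let $\Pi$ be the nearest point projection onto the rectangle of the neck. The new position is
\[
\Pi\big(\xi_N-(-\mathcal F_{N,1},\mathcal F_{N,2})\big)\quad\text{or}\quad\Pi\big((y,z)-\mathcal F_N\big),
\]
for an inner or a lateral neck respectively.

By the Schauder--Tychonoff theorem, this map has a fixed point. There \eqref{m1}--\eqref{m4} hold for every neck. In particular, $\tau_N=h_N(1+o(1))/(2\Lambda)$ for the inner necks. By \eqref{tip}, \eqref{force}, \eqref{blat} and \eqref{binn},
\[
\mathcal F_N=\frac{h_N}{\sqrt{2\Lambda}}\,(F_N+o(1))\quad\text{or}\quad\mathcal F_N=d_N(\sigma_N+o(1)).
\]
Lemmas \ref{signs} and \ref{gap} now show that a position on the boundary of its rectangle would be moved off the side on which it lies. So all positions are interior, and \eqref{m5} holds as well.

Let $M$ be the union of the surfaces $\Sigma_S$ and the necks. It is $C^1$ and solves \eqref{tr} weakly, so it is a smooth immersed translator. The estimates are uniform in the sheets and the necks, so its curvature is bounded.

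\subsection{Embeddedness}
Each $\Sigma_S$ is a normal graph with small gradient over the complement of finitely many discs in $S$. We fill in the holes by graphs with small gradient, whose values lie in the range of the boundary values. This gives a properly embedded plane $\widehat S$. Write $\phi_{j,i}$ for the graph function of $\widehat W_{j,i}$ over $W_{j,i}$.

Since $\log(1/\rho)=0.6\Lambda$, formulas \eqref{phi0} and \eqref{size} give the following.
\begin{itemize}
\item[(a)] Outside the $\Lambda^{-1/2}$-neighborhoods of the inner marked points, $\phi_{j,i}=o(\ve)$. Everywhere,
\[
-0.3h_i-o(\ve)\le\phi_{j,i}\le0.3h_{i+1}+o(\ve),\qquad\text{where }h_0=0.
\]
\item[(b)] Near a lateral marked point, $\phi_{j,0}=\tau\log r+O(\tau)$ for $r\ge\rho$, and $\phi_{j,1}=O(\ve^{1.5})$. In particular $\phi_{j,0}\le-\tau$ on a disc of fixed radius.
\item[(c)] Each neck lies in $\{r\le\rho,\ d_N/4\le t\le3d_N/4\}$. Its boundary curves are at distance at most $(0.3+o(1))d_N$ from their sheets.
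\end{itemize}

\emph{The sheets of a stack are nested.} Write $\widehat W_{j,i}$ and $\widehat W_{j,i-1}$ as normal graphs over $W_{j,i-1}$. Let $D$ be the first graph function minus the second. The unperturbed sheet $W_{j,i}$ has a positive graph function, equal to $h_i\nu_z+O(\ve^2)$. By (a), $D>0$ outside $\Omega_{\gamma_0}$. By (b), when $i=1$ we also have $D>0$ on the discs of fixed radius about the lateral marked points.

On the rest of $\Omega_{\gamma_0}$ both surfaces are translators, and both graph functions are $O(\ve)$ in $C^2$. Hence $D$ solves a linear equation whose coefficients differ from those of $L$ by $O(\ve)$. The function $e^{-\gamma_0z/2}$ is still a strict supersolution there, and $D\ge-Ce^{-\gamma_0z}$. The maximum principle gives $D>0$. So each $\widehat W_{j,i}$ lies strictly inside the preceding one, and all the sheets of a stack are disjoint.

\emph{Different stacks are disjoint.} Let $x_j=x-j(2b+\ell)$, where $x$ is now the ambient coordinate. On a translator, $\Delta x_j+\nabla z\cdot\nabla x_j=0$. On each $\Sigma_S$ of stack $j$, the upper limit of $|x_j|$ at infinity is at most $b$. The inner boundary curves lie near $\{x_j=0\}$. On a lateral boundary curve, (c) gives
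\[
|x_j|<b-v+d_N/2=b+\ell/2 .
\]
By the maximum principle, $\Sigma_S$ lies in $\{|x_j|<b+\ell/2\}$. These open slabs are disjoint.

\emph{The necks create no intersections.} Near a neck, its own two perturbed sheets lie in $\{r\ge\rho\}$, so they meet it only along its boundary. By (c), an inner neck lies in the gap between its two unperturbed sheets. By (a), no other perturbed sheet enters that gap there. A lateral neck lies outside the convex bodies bounded by $W_{j,0}$ and $W_{j+1,0}$, at distance at least $d_N/5$ from them. By (b) and the nesting, the other sheets of these two stacks are within $O(\ve^{1.5})$ of those bodies near the neck. Finally, distinct necks lie in different gaps or are at distance much larger than $\rho$.

Thus $M$ is embedded. The $i$th sheet of a stack lies above the height $i\ve-1$, and every bounded set meets finitely many stacks. So $M$ is properly embedded. If $m<\infty$, it lies in a slab of width $m(2b+\ell)$, which is less than $mw$ for small $\ve$.

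\subsection{The topological type}
The surface $M$ consists of planes with discs removed, joined by annuli. It is connected, and it is orientable because it is properly embedded. The graph whose vertices are the sheets and whose edges are the necks has one independent cycle for each double level. Hence the genus of $M$ is $\sum_j\#D_j$.

Each sheet contributes one annular end. The ends of the sheets of stack $j$ converge to one further end, which is planar exactly when $D_j$ is finite. If $m<\infty$, there are no other ends.

Now let $\Sigma$ be as in the theorem. Its space of ends is compact and metrizable and has $m$ non-isolated points. It is therefore a disjoint union of $m$ convergent sequences. If $m'\ge1$ of the limit ends are non-planar, take $m'$ of the sets $D_j$ infinite and the others empty. If all ends are planar, then $\Sigma$ has finite genus $g$, and we take $\#D_1=g$ and the other sets empty.

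An orientable surface is determined by its genus, its space of ends and the subset of non-planar ends \cite{R}. So $M$ is diffeomorphic to $\Sigma$. For the last assertion of the theorem, take $m=\infty$ and all $D_j$ empty. \qed

\end{document}
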